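\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\argmin}{argmin}

\title{An exact criterion for the convergence of second order convex gradient systems with nonincreasing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

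\begin{document}
\maketitle

\begin{abstract}
We study the equation $\ddot x+b(t)\dot x+\nabla f(x)=0$ in $\R^n$, where $f$ is a convex $C^1$ function attaining its minimum and $b\ge0$ is nonincreasing.
The problem of finding the coefficients $b$ which make every solution converge goes back to Cabot, Engler and Gadat.
It was recently solved within the family $b(t)=\alpha/t$.
We solve it for all nonincreasing $b$, continuous or not, in every dimension $n\ge2$.
Let $h$ solve $1-h'=bh$ with $h(0)=0$, and put $H(t)=\int_0^th$.
Then all solutions converge for all $f$ if and only if $H(t)\exp(-\frac23\int_1^tb)$ is comparable on $[1,\infty)$ to a nonincreasing function.
In particular, increasing the damping can destroy convergence, and a lower bound $b(t)\ge t^{-\lambda}$ guarantees convergence exactly when $\lambda\le1/2$.
The proof combines the two auxiliary functions used by Fujimura and Sobajima for the damped $p$-system with a volume estimate for the sublevel sets of $f$.
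\end{abstract}

\section{Introduction}

The subject of this paper is the second order gradient system
\begin{equation}\label{eq:main}
\ddot x(t)+b(t)\dot x(t)+\nabla f(x(t))=0,\qquad t\ge t_0>0.
\end{equation}
Throughout, $b:(0,\infty)\to[0,\infty)$ is nonincreasing, and
\begin{equation}\label{eq:f}
f\in C^1(\R^n)\ \text{is convex},\qquad S:=\argmin f\ne\emptyset.
\end{equation}
A solution is a function $x\in C^1([t_0,\infty);\R^n)$ with locally Lipschitz derivative which satisfies \eqref{eq:main} almost everywhere.
Changing $b$ on a countable set, we take it to be right-continuous, and we put $B(t):=\int_1^tb(r)\,dr$.
The system describes a particle subject to fading friction.
For $b(t)=3/t$ it is the continuous model of Nesterov's accelerated gradient method (Su--Boyd--Cand\`es~\cite{SBC}).
We ask for which $b$ all solutions converge as $t\to\infty$, for every $f$ satisfying \eqref{eq:f}.

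For constant $b>0$, convergence was proved by Alvarez~\cite{Alvarez}.
General nonincreasing coefficients were studied by Cabot--Engler--Gadat~\cite{CEG}, for potentials with locally Lipschitz gradient.
They showed that
\begin{equation}\label{eq:CEG}
\int_1^\infty e^{-B(t)}\,dt<\infty
\end{equation}
is necessary, and asked whether it is sufficient.

Several sufficient conditions were found later.
Cabot--Frankel~\cite{CF} treated bounded solutions when $b(t)$ is comparable to $t^{-\lambda}$ with $0<\lambda<1$.
Attouch--Chbani--Peypouquet--Redont~\cite{ACPR} treated $b(t)=\alpha/t$ with $\alpha>3$.
May~\cite{May} allowed $b(t)\ge\alpha/t$ with $\alpha>3$, provided that the positive part of $(tb(t))'$ is integrable.
Attouch--Cabot~\cite{AC} obtained convergence under the condition $\limsup_{t\to\infty}b(t)g(t)<3/2$, with $g$ as in \eqref{eq:gh} below.
These results also hold in Hilbert spaces, in the sense of weak convergence.

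The family $b(t)=\alpha/t$ is now understood.
Jang--Ryu~\cite{JR} proved convergence for $\alpha=3$; see also Bo\c t--Fadili--Nguyen~\cite{BFN}.
For each $0<\alpha<3$, the recent preprint~\cite{Threshold} gives an unbounded solution for a convex $f\in C^1(\R^2)$ with $S\neq\emptyset$.
Hence \eqref{eq:CEG} is not sufficient.
To our knowledge, no condition that is both necessary and sufficient has been available for general $b$.

Our starting point is a device from a different subject.
For the $p$-system with non-differentiable damping, Fujimura--Sobajima~\cite{FS} used two auxiliary functions satisfying
\begin{equation}\label{eq:odes}
1+g'=bg,\qquad 1-h'=bh.
\end{equation}
They put the equations in divergence form without differentiating $b$, and compared the two resulting time scales through the identity $(gh)'=g-h$.
(The function $g$ appears earlier, for instance in \cite{LNZ,AC}.)
We take
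\begin{equation}\label{eq:gh}
\begin{aligned}
g(t)&:=\int_t^\infty e^{B(t)-B(r)}\,dr,&\qquad G(t)&:=\int_0^tg(r)\,dr,\\
h(t)&:=\int_0^te^{B(r)-B(t)}\,dr,& H(t)&:=\int_0^th(r)\,dr.
\end{aligned}
\end{equation}
The function $h$ is always finite, while $g$ is finite exactly when \eqref{eq:CEG} holds.

The following heuristic suggests the answer.
A unit force moves a particle from rest by the distance $H(t)$.
So a particle released at unit distance from the bottom of the potential $|w|/H(s)$ arrives there around time $s$.
It then oscillates, and its energy at time $t$ is about $H(s)^{-1}e^{-\frac23(B(t)-B(s))}$.
(For the exponent $2/3$ when $b=\alpha/t$, see \cite{AAD,ACR}.)
If this is much larger than $1/H(t)$, the oscillation can push the particle a long way along $S$.
The following class excludes this possibility.

\begin{definition}
Put $\rho(t):=H(t)e^{-\frac23B(t)}$.
We write $b\in\CC$ if
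\begin{equation}\label{eq:C}
\sup_{1\le s\le t}\frac{\rho(t)}{\rho(s)}<\infty.
\end{equation}
\end{definition}

We prove that \eqref{eq:C} is the exact condition.
Since it holds only up to a constant, it does not give the pointwise inequalities on $b$ which make the usual Lyapunov functions monotone.
The main work is to control the resulting defect by the geometry of the sublevel sets of $f$.

The paper is organized as follows.
Section~\ref{sec:2} contains the reformulation of \eqref{eq:main} and the results.
Section~\ref{sec:3} collects properties of the auxiliary functions and two lemmas on nested convex sets.
In Section~\ref{sec:4} we prove convergence for $b\in\CC$.
In Section~\ref{sec:5} we construct a non-convergent solution for every $b\notin\CC$.

\section{Reformulations and results}\label{sec:2}

\subsection{Reformulations}\label{sec:reform}

Suppose that $g$ is finite, and normalize $f$ so that $f(0)=\min f=0$.
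The energy
\[
E:=f(x)+\tfrac12|\dot x|^2
\]
satisfies $E'=-b|\dot x|^2$.
Following \cite{FS}, we put $m:=x+g\dot x$.
By \eqref{eq:odes}, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:m}
\dot m=-g\nabla f(x).
\end{equation}
For $z\in\R^n$ we define
\[
\omega:=g\bigl(|\dot x|^2-f(x)\bigr),\qquad
D_z:=\ip{\nabla f(x)}{x-z}-f(x).
\]
Convexity and \eqref{eq:m} give
\begin{equation}\label{eq:D}
D_z\ge-f(z),\qquad gD_z=gD_0+\ip{\dot m}{z}.
\end{equation}
If $\psi\in C^1(\R^n)$ has a Lipschitz gradient and $v(t):=\nabla\psi(x(t))$, then \eqref{eq:m} also gives
\begin{equation}\label{eq:psi}
\frac{d}{dt}\bigl(\psi(x)+g\ip{\dot x}{v}\bigr)
=g\ip{\dot x}{\dot v}-g\ip{\nabla f(x)}{v}.
\end{equation}
In particular,
\begin{equation}\label{eq:virial}
\frac{d}{dt}\Bigl(\tfrac12|x|^2+g\ip{\dot x}{x}\Bigr)=\omega-gD_0.
\end{equation}
Here and below, differential relations hold almost everywhere.

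\subsection{Results}

\begin{proposition}[A priori estimate]\label{prop:apriori}
Let $b\in\CC$, and let $f$ satisfy \eqref{eq:f} with $f(0)=\min f=0$.
Then $g$ is finite, and every solution of \eqref{eq:main} with $t_0\ge1$ satisfies
\[
\sup_{t\ge t_0}\bigl(|x(t)|^2+G(t)E(t)\bigr)+\int_{t_0}^\infty gD_0\,dt<\infty.
\]
\end{proposition}

\begin{theorem}[Convergence]\label{thm:conv}
Let $b\in\CC$ and $n\ge1$, and let $f$ satisfy \eqref{eq:f}.
Then every solution of \eqref{eq:main} converges to a point of $S$, and
\[
f(x(t))-\min f+|\dot x(t)|^2=O\bigl(H(t)^{-1}\bigr)\qquad\text{as }t\to\infty.
\]
\end{theorem}

\begin{theorem}[Non-convergence]\label{thm:nonconv}
Let $b\notin\CC$.
Then there are a coercive convex function $f\in C^1(\R^2)$ and a bounded solution of \eqref{eq:main} on $[1,\infty)$ which does not converge.
If
\begin{equation}\label{eq:strong}
\sup\Bigl\{\frac{\rho(t)}{\rho(s)}:\ 1\le s\le t,\ H(t)\le H(s)^2\Bigr\}=\infty,
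\end{equation}
then $f$ can be chosen with globally Lipschitz gradient.
\end{theorem}

Adding a quadratic function of the remaining variables carries the example over to $n>2$.
We thus obtain the main result.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge2$, and let $b:(0,\infty)\to[0,\infty)$ be nonincreasing.
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $f$ satisfying \eqref{eq:f}, every solution of \eqref{eq:main} converges.
\item[\rm(ii)] For every $f$ satisfying \eqref{eq:f}, every bounded solution of \eqref{eq:main} converges.
\item[\rm(iii)] $b\in\CC$.
\end{enumerate}
\end{theorem}

The next two consequences are derived in Subsection~\ref{sec:aux}.

\begin{corollary}\label{cor:1}
Let $n\ge2$ and $b(t)=O(1/t)$ as $t\to\infty$.
Then {\rm(i)} holds if and only if
\[
\sup_{1\le s\le t}\int_s^t\Bigl(\frac3r-b(r)\Bigr)\,dr<\infty.
\]
\end{corollary}

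\begin{corollary}\label{cor:2}
Let $n\ge2$, and let $\varphi$ be positive and nonincreasing on $(0,\infty)$.
Then {\rm(i)} holds for all nonincreasing $b\ge\varphi$ if and only if
\[
\liminf_{t\to\infty}\sqrt t\,\varphi(t)>0.
\]
If this condition fails, then some nonincreasing $b\ge\varphi$ satisfies \eqref{eq:strong}.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:1} contains the threshold $\alpha=3$ of \cite{JR,Threshold}.
It gives convergence for every nonincreasing $b$ with $3/t\le b(t)\le C/t$.
It also gives convergence for the decreasing function
\[
b(t)=\frac{3+2\sin(\log t)}{t},
\]
although $\liminf_{t\to\infty}tb(t)=1$.
Convergence fails if $b(t)=3/t-1/(t\log t)$ for large $t$.
\end{remark}

\begin{remark}
Property (i) is not monotone in $b$.
It holds for $3/t$.
By Corollary~\ref{cor:2}, it fails for some nonincreasing $b(t)\ge t^{-2/3}$, even for a coercive potential with Lipschitz gradient.
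\end{remark}

\begin{remark}
Theorem~\ref{thm:main} concerns the class \eqref{eq:f}, in which the threshold of \cite{Threshold} is also stated.
If one admits only potentials with Lipschitz gradient, our results decide every $b$ except those for which both \eqref{eq:C} and \eqref{eq:strong} fail.
The proof of Theorem~\ref{thm:conv} uses $n<\infty$, and we make no claim for infinite-dimensional spaces.
\end{remark}

\section{Auxiliary functions and nested convex sets}\label{sec:3}

\subsection{Auxiliary functions}\label{sec:aux}

\begin{lemma}\label{lem:gh}
\begin{enumerate}
\item[\rm(a)] We have $bh\le1$, $0\le h'\le1$, $h^2\le2H$ and $H(t)\to\infty$.
If $b(t)^2H(t)\to\infty$, then $b\in\CC$.
\item[\rm(b)] If $g$ is finite, then $g$ is nondecreasing, $h\le g$ and $G=H+gh$.
Moreover, if $y$ is a real $C^1$ function and $y+g\dot y\to\ell\in(-\infty,\infty]$, then $y\to\ell$.
\item[\rm(c)] If $b\in\CC$, then $g$ is finite, and there is $M\ge1$ such that for $1\le s\le t$,
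\begin{equation}\label{eq:M}
G(t)\le MH(t),\qquad g(t)^2\le MG(t),\qquad
G(t)e^{-\frac23B(t)}\le MG(s)e^{-\frac23B(s)}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $b$ is nonincreasing, $b(t)h(t)\le\int_0^tb(r)e^{B(r)-B(t)}\,dr\le1$.
Hence $0\le h'\le1$ by \eqref{eq:odes}.
As $h>0$ and $h(0+)=0$, we get $H\to\infty$ and $h^2\le2H$.
Therefore
\begin{equation}\label{eq:logrho}
(\log\rho)'=\frac hH-\frac23b\le\sqrt{\frac2H}-\frac23b.
\end{equation}
For the right derivative, this holds at every point.
If $b^2H\to\infty$, then $\rho$ is eventually decreasing, and so $b\in\CC$.

(b) Here $B(t)\to\infty$, so $b(t)g(t)\ge\int_t^\infty b(r)e^{B(t)-B(r)}\,dr=1$.
Thus $g'\ge0$ and $h\le1/b\le g$.
Integrating $(gh)'=g-h$ gives $G=H+gh$.
The function $q(t):=(\int_t^\infty e^{-B})^{-1}$ increases to infinity and satisfies $q'=q/g$.
Hence $(qy)'=q'(y+g\dot y)$, and l'H\^opital's rule gives the last assertion.

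(c) Let $M_0$ be the supremum in \eqref{eq:C}.
For $1\le t\le r$ we have $e^{B(t)-B(r)}\le(M_0H(t)/H(r))^{3/2}$.
Since $h$ is nondecreasing,
\[
g(t)h(t)\le\bigl(M_0H(t)\bigr)^{3/2}\int_t^\infty\frac{h(r)}{H(r)^{3/2}}\,dr=2M_0^{3/2}H(t).
\]
So $g$ is finite, and $G=H+gh$ gives the first and third inequalities of \eqref{eq:M}.
Repeating the computation with $(g,G)$ in place of $(h,H)$ gives the second, after enlarging $M$.
\end{proof}

We now construct the weight used in the energy estimates.

\begin{lemma}\label{lem:weight}
Let $b\in\CC$, and put $\theta:=1/(4M^2)$ and $L:=e(1+\log M)$.
There are a locally Lipschitz function $A$ and a function $\mu$ on $[1,\infty)$ such that
\begin{equation}\label{eq:weight}
G/M\le A\le G,\qquad\theta\le\mu\le L,\qquad A'\le\mu g\le\tfrac23bA.
\end{equation}
The total variation of $\mu$ on $[s,t]$ is at most $4ML$ whenever $G(t)\le2G(s)$.
\end{lemma}

\begin{proof}
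Put $\sigma:=Ge^{-2B/3}$ and
\[
A(t):=e^{\frac23B(t)}\min_{[1,t]}\sigma,\qquad
\beta:=\frac{2bG}{3g},\qquad
\mu:=\min\Bigl\{L,\frac{\beta A}{G}\Bigr\}.
\]
Then $G/M\le A\le G$ by \eqref{eq:M}.
Clearly $A'\le\frac23bA$ and $\mu g\le\frac23bA$.

Regard $\beta$ as a function of $\tau=\log G(t)\ge\log G(1)$.
We have $d(\log\sigma)/d\tau=1-\beta$, and $b/g$ is nonincreasing.
Hence, for $\tau_1\le\tau_2$,
\begin{equation}\label{eq:beta}
\int_{\tau_1}^{\tau_2}(1-\beta)\,d\tau\le\log M,\qquad
\beta(\tau_2)\le e^{\tau_2-\tau_1}\beta(\tau_1).
\end{equation}
Taking $\tau_2=\tau_1+1+\log M$, we get $1\le\int_{\tau_1}^{\tau_2}\beta\,d\tau\le eM\beta(\tau_1)$.
Thus $\mu\ge1/(eM^2)\ge\theta$.

If $\beta(\tau_2)\ge L$, then $1-\beta\le-\log M$ on $[\tau_2-1,\tau_2]$.
Together with \eqref{eq:beta}, this gives $\int_{\tau_1}^{\tau_2}(1-\beta)\,d\tau\le0$ for all $\tau_1\le\tau_2$.
So $A=G$ at that point.
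On the open set $\{A<G\}$ we therefore have $\beta<L$.
The minimum defining $A$ is locally constant there, so $A'=\frac23bA=\mu g$.
Almost everywhere on $\{A=G\}$ we have $A'=g\le Lg$, and hence $A'\le\mu g$.
This proves \eqref{eq:weight} and shows that $A$ is nondecreasing.

Finally, $\mu/A=\min\{L/A,2b/(3g)\}$ is nonincreasing.
The variation of the product $\mu=A\cdot(\mu/A)$ on $[s,t]$ is thus at most $2A(t)\mu(s)/A(s)\le4ML$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:1} from Theorem~\ref{thm:main}]
If $b(t)\le\alpha/t$ for $t\ge1$, then $2^{-\alpha-1}t\le h(t)\le t$ for $t\ge2$.
Hence $H(t)$ is comparable to $t^2$ on $[1,\infty)$, and $\rho(t)$ is comparable to $\exp(\frac23\int_1^t(3/r-b(r))\,dr)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2} from Theorem~\ref{thm:main}]
Suppose that $b(t)\ge ct^{-1/2}$ for large $t$, with $c>0$.
If $b\not\to0$, then $b^2H\to\infty$.
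If $b\to0$, then $h\to\infty$ by \eqref{eq:odes}, so $H(t)/t\to\infty$ and again $b^2H\to\infty$.
Lemma~\ref{lem:gh}(a) gives $b\in\CC$.

Now suppose that $\liminf\sqrt t\,\varphi(t)=0$.
Starting from $s_1=1$ and writing $\varphi_k=\varphi(s_k)$, choose
\[
s_{k+1}\ge s_k+1/\varphi_k\qquad\text{with}\qquad s_{k+1}\varphi_{k+1}^2\le\varphi_k/k.
\]
Let $b=\varphi$ on $(0,1)$ and $b=\varphi_k$ on $[s_k,s_{k+1})$.
For $s=s_{k+1}$, the bound $bh\le1$ gives $H(s)\le s/\varphi_k\le1/(k\varphi_{k+1}^2)$.
On $I=[s,s+1/\varphi_{k+1}]$ the function $B$ increases by $1$, so $h(r)\ge(r-s)/e$ there.
At the right end of $I$ we thus have $H\ge1/(2e\varphi_{k+1}^2)\ge kH(s)/(2e)$.
For large $k$ there is therefore $t\in I$ with
\[
H(t)/H(s)=\min\{k/(2e),H(s)\}.
\]
Since $\rho(t)/\rho(s)\ge e^{-2/3}H(t)/H(s)$, we obtain \eqref{eq:strong}.
\end{proof}

\subsection{Nested convex sets}

Let $\BB$ be the closed unit ball of $\R^n$.
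Sums and differences of sets are Minkowski sums and differences, so that $K-K=\{z-z':z,z'\in K\}$.

It is known that a nested family of convex sets can be followed by a path of bounded length; see \cite{MP,BKLLS}.
We need a path which also stays deep inside the sets, however thin they are.

\begin{lemma}\label{lem:centers}
Let $Q_0\supset\dots\supset Q_N$ be nonempty compact convex subsets of $\R^n$.
There are points $c_j$ such that
\[
c_j+16^{-n}(Q_j-Q_j)\subset Q_j,\qquad
\sum_{j<N}|c_{j+1}-c_j|\le2n\diam Q_0.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
If $Q_j$ is a single point, let $c_j$ be that point.
Put $d_k=2^{-k}\diam Q_0$, and divide the other indices into consecutive groups according to the condition $d_k/2<\diam Q_j\le d_k$.

Consider one nonempty group.
After a translation, its last set contains a segment $[-\xi,\xi]$ with $|\xi|>d_k/4$.
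All sets of the group then lie in $d_k\BB$.
Apply the induction hypothesis to the sections $Q_j':=Q_j\cap\xi^\perp$ to obtain points $c_j'$, and put $c_j:=c_j'/2$.

If $z=\lambda\xi+z'\in Q_j$ with $z'\perp\xi$, then $|\lambda|\le4$ and
$\frac15z'=\frac15z+\frac45(-\frac\lambda4\xi)\in Q_j'$.
Hence $Q_j-Q_j\subset[-8\xi,8\xi]+5(Q_j'-Q_j')$, and
\[
c_j+16^{-n}(Q_j-Q_j)\subset\tfrac12[-\xi,\xi]+\tfrac12\bigl(c_j'+16^{1-n}(Q_j'-Q_j')\bigr)\subset Q_j.
\]
The steps inside the group have total length at most $(n-1)d_k$.
The step leaving the group has length at most $d_k$.
Summing over $k$ completes the proof.
\end{proof}

For $0<\eta\le1/2$ we write $K^\eta:=K+\eta(K-K)$.
The next lemma says that a nested sequence rarely shrinks by a fixed proportion in a direction in which it is not already thin.

\begin{lemma}\label{lem:count}
Let $R\BB\supset K_0\supset K_1\supset\cdots$ be nonempty compact convex sets, and let $p\ge1$ be an integer.
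Then the inclusion
\begin{equation}\label{eq:incl}
K_j\subset K_{j+p}^\eta+2^{-p}R\BB
\end{equation}
fails for at most $C_{n,\eta}p^2$ indices $j$, where $C_{n,\eta}$ depends only on $n$ and $\eta$.
\end{lemma}

\begin{proof}
Put $\widehat K_j:=K_j+2^{-p}R\BB$, and suppose that \eqref{eq:incl} fails.
By separation and $2\eta\le1$, there is a unit vector $u$ such that
\[
d:=\max_{\widehat K_j}\ip u\cdot-\max_{\widehat K_{j+p}}\ip u\cdot>\eta W,
\]
where $W$ is the width of $\widehat K_{j+p}$ in the direction $u$.
Let $q\in\widehat K_j$ attain the first maximum.
The set $q+\frac\eta2(\widehat K_{j+p}-q)$ is contained in $\widehat K_j$.
It is disjoint from $\widehat K_{j+p}$, because $\frac\eta2(d+W)<d$.
Therefore
\[
\vol\widehat K_j\ge\bigl(1+(\eta/2)^n\bigr)\vol\widehat K_{j+p}.
\]
All the volumes lie between $\vol(2^{-p}R\BB)$ and $\vol(2R\BB)$.
Hence each residue class modulo $p$ contains at most $C_{n,\eta}p$ such indices.
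\end{proof}

\section{Energy estimates}\label{sec:4}

In this section the hypotheses of Proposition~\ref{prop:apriori} are in force.
We use the notation of Subsection~\ref{sec:reform} and Lemma~\ref{lem:weight}.
The letter $C$ stands for constants depending only on $n$ and $M$.

\subsection{The auxiliary energy}

\begin{definition}
The auxiliary energy is
\[
\widetilde E:=AE+\theta\Bigl(\tfrac12|x|^2+g\ip{\dot x}{x}\Bigr).
\]
\end{definition}

\begin{lemma}\label{lem:energy}
We have
\[
\widetilde E\ge\frac\theta4\bigl(GE+|x|^2\bigr),\qquad
\widetilde E'+\theta gD_0\le-(\mu-\theta)\omega.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:M},
\begin{equation}\label{eq:gv}
g^2|\dot x|^2\le2MGE.
\end{equation}
Since $\frac12|x|^2+g\ip{\dot x}x\ge\frac14|x|^2-g^2|\dot x|^2$, we get $\widetilde E\ge GE/(2M)+\theta|x|^2/4$.
This gives the first inequality.
By \eqref{eq:weight},
\[
(AE)'=A'E-bA|\dot x|^2\le\mu g\Bigl(E-\frac32|\dot x|^2\Bigr)=-\mu\omega.
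\]
Adding $\theta$ times \eqref{eq:virial} gives the second.
\end{proof}

\subsection{Estimate of the defect}

The term $(\mu-\theta)\omega$ has no sign, and $\mu$ may have infinite variation on $[t_0,\infty)$.
To estimate it, we apply \eqref{eq:psi} to the squared distance from a slightly enlarged sublevel set.

\begin{lemma}\label{lem:defect}
For every $\varepsilon>0$ there is $R_\varepsilon>0$, independent of $T$, with the following property.
If $R\ge R_\varepsilon$ and $|x|^2+GE\le R^2$ on $[t_0,T]$, then
\[
-\int_{t_0}^T(\mu-\theta)\omega\,dt\le\varepsilon\Bigl(R^2+\int_{t_0}^TgD_0\,dt\Bigr).
\]
\end{lemma}

\begin{proof}
Let $0<\eta\le1/2$.
Define $t_j$ by $G(t_j)=2^jG(t_0)$.
Let $I_j:=[t_j,t_{j+1}]\cap[t_0,T]$ for $0\le j\le N$, where $N$ is the last index with $t_N<T$.
For all $j\ge0$ put
\[
K_j:=\bigl\{z\in R\BB:\ f(z)\le\min\{E(t_0),R^2/G(t_j)\}\bigr\}.
\]
These are nested compact convex sets containing $S\cap R\BB$, and $x(t)\in K_j$ for $t\in I_j$.

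\medskip
\noindent\emph{Step 1: choice of the levels.}
Fix an integer $p_*\ge1$ with $C_{n,\eta}\sum_{p\ge p_*}(p+1)^22^{-p}\le\eta/2$.
We claim that for all sufficiently large $R$,
\begin{equation}\label{eq:recession}
\{f\le E(t_0)\}\cap R\BB\subset(S\cap R\BB)+2^{-p_*}R\BB.
\end{equation}
Otherwise there are $R_k\to\infty$ and points $z_k$ violating \eqref{eq:recession} for $R=R_k$.
We may assume that $z_k/R_k\to\xi\in\BB$.
For each $\lambda>0$, convexity and $f(0)=0$ give
\[
f(\lambda\xi)=\lim_kf(\lambda z_k/R_k)\le\lim_k\lambda E(t_0)/R_k=0.
\]
So $R_k\xi\in S\cap R_k\BB$ and $|z_k-R_k\xi|=o(R_k)$, a contradiction.
From now on $R$ is so large that \eqref{eq:recession} holds.
This requirement does not involve $T$.

Choose an integer $p^*\ge p_*$ with $(N+1)2^{-p^*}\le\eta/2$.
Let $p_j$ be the largest integer $p\le p^*$ for which \eqref{eq:incl} holds.
By \eqref{eq:recession}, $p_j\ge p_*$.
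If $p_j=p<p^*$, then \eqref{eq:incl} fails for $p+1$.
Lemma~\ref{lem:count} therefore yields
\begin{equation}\label{eq:sum}
\sum_{j=0}^N2^{-p_j}\le\eta.
\end{equation}
The inclusion \eqref{eq:incl} for $(j,p)$ implies the one for $(j+1,p-1)$.
Hence $j+p_j$ is nondecreasing, and the sets $Q_j:=K_{j+p_j}$ are nested.
With $\lambda_j:=R^2/G(t_{j+p_j})$ we have
\begin{equation}\label{eq:Q}
f\le\lambda_j\ \text{ on }Q_j,\qquad
\int_{I_j}g\lambda_j\,dt\le2^{-p_j}R^2,\qquad
\dist(x,Q_j^\eta)\le2^{-p_j}R\ \text{ on }I_j.
\end{equation}

\medskip
\noindent\emph{Step 2: the estimate on $I_j$.}
Let $\psi_j:=\frac12\dist(\cdot,Q_j^\eta)^2$, and let $\Pi_j$ be the nearest point projection onto $Q_j^\eta$.
The map $\nabla\psi_j=\mathrm{Id}-\Pi_j$ is $1$-Lipschitz.
Thus $v:=x-\Pi_jx$ satisfies $|\dot v|\le|\dot x|$.
Put
\[
\Psi_j:=\psi_j(x)+g\ip{\dot x}{v},\qquad
W_j:=\max_{z',z''\in Q_j}\ip{\nabla f(x)}{z'-z''}.
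\]
Writing $\Pi_jx=z+\eta(z'-z'')$ with $z,z',z''\in Q_j$, we find
\[
\ip{\nabla f(x)}{v}\ge f(x)-f(z)-\eta W_j\ge f(x)-\lambda_j-\eta W_j.
\]
So \eqref{eq:psi} gives
\[
-\omega\le-\Psi_j'+g\lambda_j+\eta gW_j.
\]
By \eqref{eq:gv} and \eqref{eq:Q}, $|\Psi_j|\le C2^{-p_j}R^2$ on $I_j$.
On this interval, $\mu-\theta$ takes values in $[0,L]$ and has variation at most $4ML$.
We multiply by $\mu-\theta$ and integrate the term containing $\Psi_j'$ by parts.
This gives
\begin{equation}\label{eq:block}
-\int_{I_j}(\mu-\theta)\omega\,dt\le C2^{-p_j}R^2+L\eta\int_{I_j}gW_j\,dt.
\end{equation}

\medskip
\noindent\emph{Step 3: the sum of the widths.}
Let $c_j$ be given by Lemma~\ref{lem:centers}.
We apply \eqref{eq:D} to $z=c_j+16^{-n}(z'-z'')\in Q_j$ and maximize over $z',z''\in Q_j$.
The result is
\[
16^{-n}gW_j\le gD_{c_j}+g\lambda_j=gD_0+\ip{\dot m}{c_j}+g\lambda_j.
\]
By \eqref{eq:gv}, $|m|\le CR$ on $[t_0,T]$.
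Summation by parts gives
\[
\sum_{j=0}^N\int_{I_j}\ip{\dot m}{c_j}\,dt
\le CR\Bigl(|c_0|+|c_N|+\sum_{j<N}|c_{j+1}-c_j|\Bigr)\le CR^2.
\]
Together with \eqref{eq:sum} and \eqref{eq:Q}, this shows that
\[
\sum_{j=0}^N\int_{I_j}gW_j\,dt\le C\Bigl(R^2+\int_{t_0}^TgD_0\,dt\Bigr).
\]
Summing \eqref{eq:block} and using \eqref{eq:sum} again, we obtain the assertion with $C\eta$ in place of $\varepsilon$.
Since $C$ does not depend on $\eta$, it remains to take $\eta$ small.
\end{proof}

\subsection{Proof of convergence}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $\varepsilon=\theta/8$ and $Y(T):=\sup_{[t_0,T]}(|x|^2+GE)$.
We apply Lemmas~\ref{lem:energy} and~\ref{lem:defect} on $[t_0,t]$, where $t\le T$, with $R^2=R_\varepsilon^2+Y(T)$.
This gives
\[
\frac\theta4\bigl(|x(t)|^2+G(t)E(t)\bigr)+\frac{7\theta}8\int_{t_0}^tgD_0\,dr
\le\widetilde E(t_0)+\frac\theta8\bigl(R_\varepsilon^2+Y(T)\bigr).
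\]
Since $D_0\ge0$, taking the supremum over $t\le T$ bounds $Y(T)$ independently of $T$.
The bound for the integral follows.
\end{proof}

The last step uses the cancellation between two minimizers observed by Jang--Ryu~\cite{JR} for $b=3/t$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We may assume that $t_0\ge1$ and $f(0)=\min f=0$.
By Proposition~\ref{prop:apriori} and \eqref{eq:gv}, $x$ and $m$ are bounded, and $E=O(1/G)=O(1/H)$.
In particular, all cluster points of $x$ belong to $S$.

Let $z\in S$.
By \eqref{eq:D}, the bounded function $\ip{m(t)}z+\int_{t_0}^tgD_0\,dr$ is nondecreasing.
Hence $\ip mz$ converges, and so does $\ip xz$ by Lemma~\ref{lem:gh}(b).
If $z_1,z_2$ are cluster points of $x$, it follows that $\ip{z_1-z_2}{z_i}=0$ for $i=1,2$.
Thus $z_1=z_2$.
\end{proof}

\section{Non-convergent solutions}\label{sec:5}

In this section $b\notin\CC$.
By Lemma~\ref{lem:gh}(a), $b(t)\to0$.
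We write $x=(y,w)\in\R^2$, and we use an oscillation in $w$ to push the particle in the $y$ direction.
Motion along the set of minimizers also underlies the example of \cite{Threshold}.
Here the push has to be restarted infinitely often, at times dictated by $b$.
For other convex counterexamples built scale by scale, see \cite{BP}.

\subsection{Preliminaries}

\begin{lemma}\label{lem:times}
For every $\Gamma\ge2$ there are pairs $s<t$, with $s$ arbitrarily large, such that
\begin{equation}\label{eq:times}
\rho(t)\ge\Gamma\rho(s),\qquad b(s)^2H(s)\le9/2.
\end{equation}
Under \eqref{eq:strong}, we can also require $H(t)\le H(s)^2$.
\end{lemma}

\begin{proof}
The function $\rho$ is positive and continuous.
So the supremum in \eqref{eq:C} remains infinite when $s$ is restricted to any half-line $[T,\infty)$.
The same is true of \eqref{eq:strong}, where a bound on $s$ implies a bound on $t$.
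Take a pair with $\rho(t)\ge\Gamma\rho(s)$, and replace $s$ by a minimum point of $\rho$ on $[s,t]$.
This preserves the other requirements.
The right derivative of $\rho$ at $s$ is now nonnegative, and \eqref{eq:logrho} gives $b(s)^2H(s)\le9/2$.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $V(w)=\frac k2\dist(w,[w_-,w_+])^2$, where $k>0$ and $w_-<w_+$.
\begin{enumerate}
\item[\rm(a)] Suppose that $b\le\sqrt k$, $w>w_-$ and $\ddot w+b\dot w+V'(w)\le0$ on an interval $I$.
Then $\{r\in I:w(r)>w_+\}$ has measure at most $2\pi/\sqrt k$.
\item[\rm(b)] If a solution of $\ddot w+b\dot w+V'(w)=0$ converges to a point of $[w_-,w_+]$, then it eventually stays in $[w_-,w_+]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $e^B\dot w$ is nonincreasing on $I$, so the set in question is an interval.
On it, $u:=-\dot w/(w-w_+)$ satisfies $\dot u\ge k-bu+u^2\ge\frac12(k+u^2)$.
Its length is therefore at most $\int_\R2(k+u^2)^{-1}du=2\pi/\sqrt k$.

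(b) By symmetry we may assume that the limit exceeds $w_-$.
By the proof of (a), the late times at which $w>w_+$ form a bounded interval.
\end{proof}

Put $U(y):=\frac12\dist(y,[-1,1])^2$.

\begin{definition}
A coercive function $f$ on $\R^2$ is \emph{admissible} if $f=U(y)+\phi(y,w)$, where $\phi\ge0$ is convex, has a Lipschitz gradient, and vanishes on $[-2,2]\times J$ for some interval $J$ of positive length.
We denote by $x_f=(y_f,w_f)$ the unique solution of \eqref{eq:main} on $[1,\infty)$ with $x(1)=(0,0)$ and $\dot x(1)=(1,0)$.
\end{definition}

If $x_f$ converges, then its energy tends to zero (cf.\ \cite{CEG}).
Indeed, $\dot x_f$ and $\ddot x_f$ are bounded, so $\dot x_f\to0$.
The equation then forces $\nabla f$ to vanish at the limit.

The function $f_0:=U(y)+U(w)$ is admissible.
It settles the case where $g$ is infinite, as in \cite{CEG}.
If $x_{f_0}$ converged, then Lemma~\ref{lem:wall}(b) would give $\dot y=ce^{-B}$ for large times.
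Since \eqref{eq:CEG} fails, $c=0$.
By uniqueness $y$ would be constant, contrary to $\dot y(1)=1$.

Theorem~\ref{thm:nonconv} is also proved if $x_f$ fails to converge for some admissible $f$.
We may therefore assume from now on that
\begin{equation}\label{eq:standing}
g\text{ is finite, and }x_f\text{ converges for every admissible }f.
\end{equation}

\subsection{The perturbation step}

\begin{proposition}\label{prop:push}
Assume \eqref{eq:standing}.
Let $f$ be admissible, let $T\ge1$ and $\varepsilon>0$, and fix a sign $\pm$.
There is an admissible $\tilde f\ge f$ such that
\[
\|\tilde f-f\|_{C^1(T\BB)}+\|x_{\tilde f}-x_f\|_{C^1([1,T])}\le\varepsilon
\]
and $\pm y_{\tilde f}(r)>1$ for some $r\ge T$.
Under \eqref{eq:strong}, we can also make $\nabla(\tilde f-f)$ $\varepsilon$-Lipschitz.
\end{proposition}

\begin{proof}
The argument does not use the particular initial data, so by reflection it suffices to treat the sign $+$.

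\medskip
\noindent\emph{Step 1: construction of $\tilde f$.}
Choose $[w_-,w_+]$ in the interior of $J$, with $0<w_+-w_-\le1$.
Let $V$ be as in Lemma~\ref{lem:wall}, and put $f^\circ:=f+V(w)$.
This function is admissible.
Let $x^\circ=(y^\circ,w^\circ)$ be its solution.
By continuous dependence, we can fix $0<k\le\varepsilon/2$ such that
\[
\|f^\circ-f\|_{C^1(T\BB)}+\|x^\circ-x_f\|_{C^1([1,T])}\le\varepsilon/2.
\]
The zero set of $f^\circ$ is $[-1,1]\times[w_-,w_+]$.
So there is $E_*>0$ with $\{f^\circ\le E_*\}\subset[-2,2]\times J$.
On this set $\nabla f^\circ=(U'(y),V'(w))$.

By \eqref{eq:standing}, the energy of $x^\circ$ tends to zero, and $w^\circ$ tends to some $w_\infty\in[w_-,w_+]$.
After reflecting and translating the $w$-axis, we may assume that
\[
w_-=-4\delta,\qquad w_\infty=4\delta\le w_+,\qquad0<\delta\le1.
\]
By Lemma~\ref{lem:wall}(b), $V(w^\circ)=0$ for large times.
Then $w^\circ+g\dot w^\circ$ is constant by \eqref{eq:m}, and the constant is $w_\infty$ by Lemma~\ref{lem:gh}(b).
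Thus $g\dot w^\circ\to0$.
Put
\[
\gamma:=\tfrac12e^{-2\pi}\delta,\qquad d:=\gamma/1024.
\]
For a solution $(y,w)$ write $v:=(\dot w^2+2V(w))^{1/2}$.
We can fix $T_1\ge T$ with $b(T_1)\le\sqrt k$, and then $m_0>0$, such that $x^\circ$ satisfies
\begin{equation}\label{eq:T1}
E<E_*,\qquad w>3\delta,\qquad gv<\gamma,\qquad y+g\dot y>-m_0\qquad\text{at time }T_1.
\end{equation}
Fix $\Lambda\ge\max\{4(m_0+2),8/\varepsilon\}$ and $\Gamma:=10^4\Lambda/(\gamma d)$.
Take $s<t$ from Lemma~\ref{lem:times} with $s>T_1$ large, and define
\[
\kappa:=\frac\gamma{H(s)},\qquad a:=\frac{\Lambda}{\kappa H(t)},\qquad
P(r):=e^{\frac23(B(r)-B(s))}.
\]
By \eqref{eq:times},
\begin{equation}\label{eq:small}
a\le aP(t)=\frac\Lambda\gamma\,\frac{\rho(s)}{\rho(t)}\le10^{-4}d,\qquad
b(s)^2\le\frac{9\kappa}{2\gamma},\qquad H(t)\ge2H(s).
\end{equation}
Let $\zeta$ be the convex function with $\zeta(0)=0$ and $\zeta'(\xi)=\min\{1,\max\{\xi,0\}\}$.
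Put
\[
F(y,w):=a\zeta\Bigl(\frac wa-3-y\Bigr)+a\zeta\Bigl(-\frac wa-3-y\Bigr),\qquad
\tilde f:=f^\circ+\kappa F.
\]
The function $F$ is convex and nonnegative, and it vanishes on $[-2,2]\times[-a,a]$.
Moreover $|\nabla F|\le3$, and $\nabla F$ is $(4/a)$-Lipschitz.
Hence $\tilde f$ is admissible.
For $|y|\le2$ we have
\begin{equation}\label{eq:F}
\begin{gathered}
|w|-6a\le F\le|w|,\qquad0\le wF_w\le|w|,\\
0\le-F_y\le a,\qquad-F_y=a\quad\text{if }|w|\ge6a.
\end{gathered}
\end{equation}
If $H(t)\le H(s)^2$, then $4\kappa/a=4\gamma^2H(t)/(\Lambda H(s)^2)\le\varepsilon/2$.
This gives the last assertion of the proposition.

As $s\to\infty$ we have $\kappa\to0$, while the bound on $\nabla F$ does not depend on $a$.
By Gronwall's inequality, $x_{\tilde f}\to x^\circ$ in $C^1([1,T_1])$.
We fix $s$ so large that the required closeness holds and that $(y,w):=x_{\tilde f}$ satisfies \eqref{eq:T1}.
Since the energy is nonincreasing, on $[T_1,\infty)$ we have $|y|\le2$ and
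\begin{equation}\label{eq:sys}
\ddot y+b\dot y=-U'(y)-\kappa F_y,\qquad
\ddot w+b\dot w=-V'(w)-\kappa F_w.
\end{equation}

Suppose, for a contradiction, that $y\le1$ on $[T_1,\infty)$.
Then $U'(y)\le0$, so $e^B\dot y$ is nondecreasing.
Thus $y$ changes direction at most once, and
\begin{equation}\label{eq:vary}
\int_{T_1}^\infty|\dot y|\,dr\le6.
\end{equation}

\medskip
\noindent\emph{Step 2: the particle waits until time $s$.}
We show that $w(s)>2\delta$.
Let $s'\le s$ be maximal such that $w\ge\delta$ on $[T_1,s']$.
On this interval $0\le F_w\le1$.
The function $v$ is locally Lipschitz, and $(v^2/2)'=-b\dot w^2-\kappa F_w\dot w$.
Hence
\[
v'\le-b\,\mathbf 1_{\{w\le w_+\}}v+\kappa.
\]
By Lemma~\ref{lem:wall}(a), the integral of $b$ over $\{w>w_+\}\cap[T_1,s']$ is at most $2\pi$.
Therefore
\[
v(r)\le e^{2\pi}\bigl(v(T_1)e^{B(T_1)-B(r)}+\kappa h(r)\bigr).
\]
Integration gives
\[
\int_{T_1}^{s'}|\dot w|\,dr\le e^{2\pi}\bigl(g(T_1)v(T_1)+\kappa H(s)\bigr)<2e^{2\pi}\gamma=\delta.
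\]
Thus $w(s')>2\delta$, which forces $s'=s$.

\medskip
\noindent\emph{Step 3: the oscillation persists until time $t$.}
Put $Z:=\frac12\dot w^2+\kappa F$.
We claim that
\begin{equation}\label{eq:lower}
PZ\ge\kappa d/2\qquad\text{on }[s,t].
\end{equation}
By Step 2, $(PZ)(s)\ge\kappa(2\delta-6a)\ge\kappa d$.
Suppose that $(PZ)(r_2)<\kappa d$ for some $r_2\in(s,t]$.
Let $r_1$ be the last time in $[s,r_2)$ at which $PZ=\kappa d$.
On $[r_1,r_2]$, \eqref{eq:small} and \eqref{eq:F} give
\[
P|w|\le2d,\qquad P\dot w^2\le2\kappa d.
\]
In particular $V'(w)=0$ there, and $X:=P^{3/2}w\dot w$ satisfies $|X|\le2d\sqrt{2\kappa d}$.
From \eqref{eq:sys} we compute
\[
(PZ)'=\tfrac23bP(\kappa F-\dot w^2)+\kappa PF_y\dot y,\qquad
X'=P^{3/2}(\dot w^2-\kappa wF_w).
\]
Since $F\ge wF_w-6a$ and $P'=\frac23bP$, it follows that
\[
(PZ)'\ge-\tfrac23bP^{-1/2}X'-6\kappa aP'-\kappa aP|\dot y|.
\]
The factor $bP^{-1/2}$ is nonnegative, nonincreasing and at most $b(s)$.
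By the second mean value theorem, \eqref{eq:vary} and \eqref{eq:small},
\[
\begin{aligned}
(PZ)(r_2)&\ge\kappa d-\tfrac83b(s)d\sqrt{2\kappa d}-12\kappa aP(t)\\
&\ge\kappa d\bigl(1-8\sqrt{d/\gamma}-12\cdot10^{-4}\bigr)\ge\kappa d/2.
\end{aligned}
\]
This proves \eqref{eq:lower}.
By \eqref{eq:small}, we conclude that
\begin{equation}\label{eq:Z}
2Z\ge10^4\kappa a\qquad\text{on }[s,t].
\end{equation}

\medskip
\noindent\emph{Step 4: the drift.}
Put $\Omega:=\{r\ge s:|w(r)|\ge6a\}$.
Consider a component of $[s,t]\setminus\Omega$, with left endpoint $r_1$.
Then $|w(r_1)|=6a$, and \eqref{eq:Z} gives $\nu:=|\dot w(r_1)|\ge99\sqrt{\kappa a}$.
The velocity at $r_1$ points towards $w=0$.

We follow $w$ from $r_1$ over the distance $36a$, along which $V'(w)=0$.
As long as its speed stays in $[\frac34\nu,\frac54\nu]$, the elapsed time is at most $48a/\nu$.
By \eqref{eq:small} we have $ab(s)\le10^{-3}\sqrt{\kappa a}$.
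So the speed changes by at most
\[
36a\,b(s)+48\kappa a/\nu\le\sqrt{\kappa a}<\nu/4.
\]
Hence the speed stays in that range over the whole distance.
It follows that $w$ crosses $(-6a,6a)$ in a time at most $16a/\nu$, and then spends a time at least $19a/\nu$ in $\{6a\le|w|\le30a\}$.

Each component of $[s,t]\setminus\Omega$ is thus followed, before the next one begins, by a longer interval contained in $\Omega$.
Since $g$ is nondecreasing, $\int_{[s,t]\setminus\Omega}g\le\int_\Omega g$.
Using $g\ge h$ and \eqref{eq:small}, we obtain
\[
\int_\Omega g\,dr\ge\frac12\int_s^tg\,dr\ge\frac12\bigl(H(t)-H(s)\bigr)\ge\frac14H(t).
\]
By \eqref{eq:m}, \eqref{eq:F} and \eqref{eq:sys}, we have $(y+g\dot y)'\ge\kappa ag\mathbf 1_\Omega$ on $[T_1,\infty)$.
Therefore $y+g\dot y$ has a limit, possibly infinite, which is at least
\[
-m_0+\tfrac14\kappa aH(t)=-m_0+\Lambda/4\ge2.
\]
By Lemma~\ref{lem:gh}(b), $y$ has the same limit.
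This contradicts $y\le1$.
\end{proof}

\subsection{Iteration and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
We may assume \eqref{eq:standing}.
Start from $f_0$ and $r_0=1$.
For $j\ge1$, apply Proposition~\ref{prop:push} to $f_{j-1}$ with $T=r_{j-1}+1$, $\varepsilon=2^{-j-1}$ and the sign $(-1)^j$.
This gives an admissible $f_j\ge f_{j-1}$ and a time $r_j\ge r_{j-1}+1$ with $(-1)^jy_{f_j}(r_j)>1$.

The functions $f_j$ converge in $C^1_{\rm loc}(\R^2)$ to a convex function $f\ge f_0$, which is therefore coercive.
Under \eqref{eq:strong}, $\nabla f$ is $2$-Lipschitz.
The solutions $x_{f_j}$ converge in $C^1_{\rm loc}([1,\infty))$ to some $x=(y,w)$.
Passing to the limit in the integrated equation shows that $x$ solves \eqref{eq:main} for $f$.
It is bounded, because its energy is nonincreasing and $f$ is coercive.
Finally,
\[
(-1)^jy(r_j)>1-\sum_{i>j}2^{-i-1}\ge\frac12\qquad\text{for all }j\ge1,
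\]
so $x$ does not converge.
\end{proof}

Theorems~\ref{thm:conv} and~\ref{thm:nonconv} give the implications (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii) of Theorem~\ref{thm:main}.
The implication (i)$\Rightarrow$(ii) is trivial.

\end{document}
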